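\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cQ}{\mathscr Q}
\newcommand{\cA}{\mathscr A}
\newcommand{\cF}{\mathscr F}
\newcommand{\tmu}{\tilde\mu}
\newcommand{\one}{\mathbf 1}
\newcommand{\ess}{\sigma_{\rm ess}}

\begin{document}

\begin{center}
{\Large\bf Criteria for Discrete Spectrum of\\[3pt] Higher-Dimensional Operators}\\[8pt]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give an explicit criterion for discrete spectrum of second-order elliptic operators in every dimension. The open set, the potential (killing) and the speed measure are arbitrary. The conductivity is uniformly elliptic, or comparable to an $A_2$ weight. As in dimension one, the criterion is written in terms of two measures and a function $h$ that removes the killing. Here $h$ is computed by a branched continued fraction from the integrals of the potential over dyadic cubes, so neither capacities nor solutions of partial differential equations are needed. The same quantities give two-sided estimates of the principal eigenvalue, the bottom of the essential spectrum and the Schatten norms of the Green operator. We also prove that some restriction on the conductivity is unavoidable. For arbitrary conductances in $\Z^3$, every testing condition of fixed order fails, even if it uses superpolynomially many test functions, provided these do not depend on the speed measure.
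\end{abstract}

\noindent{\small 2020 {\it Mathematics Subject Classification}: 35P15, 35J10, 60J60, 60J27}

\noindent{\small{\it Key words and phrases}. Discrete spectrum; essential spectrum; elliptic operator; killing; branched continued fraction; testing condition.}

\section{Introduction}

For birth--death processes and one-dimensional diffusions with killing, M.-F. Chen \cite{chen} decided discreteness of the spectrum by explicit formulas. A harmonic function $h$, obtained in the discrete case from a continued fraction, removes the killing. One then compares the speed measure multiplied by $h^2$ with the resistance divided by $h^2$. It is natural to ask whether a criterion of this kind exists in higher dimensions. The general criteria available there involve the capacities of all compact sets. The explicit ones require the potential to be absent or regular. We review them after stating the main result.

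This paper answers the question in two parts. The answer is yes for an arbitrary potential, speed measure and domain, as long as the conductivity is comparable to an $A_2$ weight (Theorem \ref{main}). This includes every one-dimensional diffusion, written in its natural scale. The answer is no, in a precise sense, when the conductivity is arbitrary too, already for two coupled planar layers of $\Z^3$ (Theorem \ref{no}).

The positive result draws on three sources: (i) the $h$-transform and the continued fraction of \cite{chen}; (ii) the comparison of Euclidean potential theory with that of the dyadic tree \cite{hw,bp,arsw}; and (iii) the Hardy inequality on trees \cite{ars,ntv}. The difficulty is that (ii) concerns operators without killing. With a rough potential or domain, the Green function need not resemble any tree kernel pointwise. We compare the two Dirichlet spaces through majorants instead. The error made on a cube is proportional to the probability of being killed there, and these errors turn out to be square summable on both sides.

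The main result and two examples are in \S\ref{s2}. In \S\ref{s3} the theorem is deduced from a comparison result, which is proved in \S\ref{s5} after a study of the algorithm in \S\ref{s4}. The examples are verified in \S\ref{s6}. The last section treats the lattice and contains the negative result.

\section{Main results in the continuous case}\label{s2}

Let $\Omega$ be a nonempty open subset of $\R^d$, $d\ge1$. Consider
$$L^c=\frac1\rho\big(\operatorname{div}A\nabla-V\big),$$
whose killing rate is $c=V/\rho$.

\begin{hypothesis}\label{hyp}
\begin{itemize}
\item[(1)] $V\ge0$ and $\rho>0$ are locally integrable on $\Omega$.
\item[(2)] $A$ is a measurable symmetric matrix on $\R^d$ with $\Lambda^{-1}w|\xi|^2\le\langle A\xi,\xi\rangle\le\Lambda w|\xi|^2$. Here $w$ is an $A_2$ weight, that is,
$[w]:=\sup_Q|Q|^{-2}\int_Qw\int_Qw^{-1}<\infty$, the supremum being over all cubes.
\end{itemize}
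\end{hypothesis}

The case $A=I$, $w=1$ already shows all the difficulties. Throughout \S\S\ref{s2}--\ref{s6}, the constant $C$ and the constants in $\lesssim$ and $\asymp$ depend only on $d$, $\Lambda$ and $[w]$. Define
$$\mu=\rho\one_\Omega\,dx,\quad m=w\,dx,\quad
D(f)=\int\langle A\nabla f,\nabla f\rangle\,dx,\quad D^c(f)=D(f)+\int Vf^2dx .$$
The spectrum under study is that of the minimal form, the closure of $(D^c,C_c^\infty(\Omega))$ in $L^2(\mu)$. Its min-max values are $\lambda_0\le\lambda_1\le\cdots$. They increase to $\inf\ess$, and the spectrum is discrete iff $\ess=\emptyset$.

Let $\cQ_k$ $(k\in\Z)$ be the family of half-open dyadic cubes of side $2^{-k}$. From now on all cubes are dyadic. The parent of $Q$ is $\hat Q$, and $Q_k(x)$ is the cube of $\cQ_k$ containing $x$. We write $Q'\sim Q$ if the two cubes have the same size and their closures meet. The union of these $3^d$ neighbors is $3Q$. For $Q\in\cQ_k$ put
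$$b_Q=4^km(Q),\qquad u_Q=\frac{b_Q}{b_{\hat Q}},\qquad
v_Q=\begin{cases}b_Q^{-1}\int_QV\,dx&\text{if }\overline Q\subset\Omega,\\ \infty&\text{otherwise.}\end{cases}$$
Fix $n$. Starting from $\cQ_n$ and going to larger cubes, define
\begin{equation}\label{cf}
q^{(n)}_Q=\frac1{1+v_Q}\quad(Q\in\cQ_n),\qquad
q^{(n)}_Q=\frac1{1+\sum_{I:\,\hat I=Q}u_I\big(1-q_I^{(n)}\big)} .
\end{equation}
As $n\to\infty$, $q_Q^{(n)}$ increases to a limit $q_Q\in[1/4,1]$ (Lemma \ref{var}). Next define
$$r_Q=\min_{Q'\sim Q}q_{Q'},\qquad h_Q=r_Q\,h_{\hat Q},\qquad h(x)=\lim_{k\to\infty}h_{Q_k(x)},\qquad \tmu=h^2\mu,$$
with $h_Q=1$ for the $2^d$ unit cubes having a vertex at the origin. One may compare this with the formulas $r_n=[1+v_n+u_n(1-r_{n-1})]^{-1}$ and $h_n=r_nh_{n+1}$ of \cite{chen}.

Finally, for a finite family $S$ of cubes, let $R_S=R\setminus\bigcup\{I\in S:I\subset R\}$ and
\begin{equation}\label{delta}
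\delta(S)=\sup_R\frac1{\tmu(R_S)}\sum_{Q\subset R}\frac{\tmu(Q\cap R_S)^2}{b_Qh_Q^2},\qquad \delta_n=\inf_{\#S\le n}\delta(S),
\end{equation}
where $0/0=0$ and $\infty/\infty=\infty$. Let $S_n$ consist of the cubes of $\cQ_n$ contained in $[-n,n)^d$.

\begin{theorem}\label{main}
Assume Hypothesis \ref{hyp}.
\begin{itemize}
\item[(1)] We have
$$\frac1{\lambda_0}\asymp\delta(\emptyset)=\sup_R\frac1{\tmu(R)}\sum_{Q\subset R}\frac{\tmu(Q)^2}{b_Qh_Q^2}.$$
\item[(2)] Suppose that $0$ is not an eigenvalue. Then the spectrum is discrete iff $\lim_n\delta(S_n)=0$. More precisely,
$$\frac1{\inf\ess}\asymp\limsup_{n\to\infty}\delta(S_n).$$
\item[(3)] For every $n\ge0$,
\begin{equation}\label{master}
\frac1{C\lambda_n}\le\delta_n\le C\bigg(\frac1{n+1}\sum_{j=0}^n\lambda_j^{-1/2}\bigg)^2 .
\end{equation}
Hence $\sum_n\lambda_n^{-p}\asymp\sum_n\delta_n^{\,p}$ for each $p>1/2$, with constants depending also on $p$.
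\end{itemize}
\end{theorem}

The assumption in part (2) costs nothing, because replacing $V$ by $V+\rho$ shifts the spectrum by $1$. When $\rho=w$, only the continued fraction is left.

\begin{corollary}\label{gelfand}
Let $\rho=w$. Then the spectrum is discrete iff $q_Q\to1/4$ as the unit cube $Q$ tends to infinity. In particular, this is a criterion for $-\Delta+V$ on $L^2(\Omega)$, for which the recursion reads
$$q_Q=\frac1{5-4\cdot(\text{\rm mean of $q_I$ over the children $I$ of $Q$})}.$$
\end{corollary}

We now compare with earlier work. In dimension one, the case $V=0$ is due to Kac--Krein \cite{kk} and Muckenhoupt \cite{muck}. Potentials were treated in \cite{oo,cr,chen}. In higher dimensions, Maz'ya's criteria \cite{mazya} allow general coefficients, but compare $\mu(K)$ with the capacity of $K$ for every compact $K$. For $-\Delta+V$ on $L^2(dx)$, the criteria of Molchanov \cite{mol} and Maz'ya--Shubin \cite{ms} take an infimum over all sets of small capacity, and that of Taylor \cite{tay} uses the scattering length. Constructive sufficient conditions were given in \cite{zel}.

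For $V=0$ and $\Omega=\R^d$ we have $h=1$, and part (1) of Theorem \ref{main} is the dyadic form of the Kerman--Sawyer theorem \cite{ks}. Explicit conditions are also known for quasi-metric kernels \cite{kv,fnv} and for potentials in a reverse H\"older class \cite{ccdw}. Neither assumption holds for general $V$ and $\Omega$. Branched continued fractions for the capacity of a set appear in \cite{arsw}. Lemma \ref{hardy} below is a version, with a potential, of the capacitary Hardy inequalities of Chen--Xiao--Yang--Yuan--Zhang \cite{cxyyz} and Hara \cite{hara}. Those inequalities produce one admissible $\rho$ for each domain, while Theorem \ref{main}\,(1) describes all of them. We know of no earlier explicit criterion in dimension $d\ge2$ that allows both $V$ and $\rho$ to be arbitrary.

\begin{remark}
(a) Take $a\,d^2/dx^2+b\,d/dx-c$ on an interval, with $a>0$, $c\ge0$, and $1/a$, $b/a$, $c/a$ locally integrable. In its natural scale it satisfies Hypothesis \ref{hyp} with $A=w=1$. So for $d=1$, part (2) of the hypothesis is no restriction.

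(b) The operator $\Delta-\nabla\psi\cdot\nabla-c$ is unitarily equivalent to $\Delta-V$, where $V=c+|\nabla\psi|^2/4-\Delta\psi/2$. It is covered whenever this $V$ is bounded below.

(c) The function $h$ is in general not comparable to an $L^c$-harmonic function, as the next example shows. Only the resulting spectral estimates agree.

(d) The maximal (Neumann) domain is not treated here.
\end{remark}

The proofs of the corollary and of the following examples are in \S\ref{s6}.

\begin{example}\label{ex1}
Let $\Omega=(0,\infty)$, $A=w=1$ and $V=0$. Then $h(x)\asymp x^2$ and $\delta(\emptyset)\asymp\sup_{x>0}x\,\mu(x,\infty)$, which is the Kac--Krein constant.
\end{example}

\begin{example}\label{ex2}
Let $\Omega=\R^d$, $d\ge3$, $A=I$ and $\rho=w=1$. For each unit cube $Q$, fix $a_Q>0$ and dyadic lengths $\varepsilon_Q<\ell_Q\le1$. In every subcube of $Q$ of side $\ell_Q$, let $V=a_Q$ on one cube of side $\varepsilon_Q$ and $V=0$ elsewhere. Then the spectrum is discrete iff
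$$\ell_Q^{\,d}\big(\varepsilon_Q^{2-d}+a_Q^{-1}\varepsilon_Q^{-d}\big)\to0\qquad\text{as }Q\to\infty .$$
\end{example}

\section{Proof of Theorem \ref{main}}\label{s3}

For a family $\beta=(\beta_Q)$ indexed by the cubes, set
$$\|\beta\|^2=\sum_Qb_Q\beta_Q^2,\qquad T_S\beta(x)=h(x)\sum_{Q:\,x\in Q_S}\frac{\beta_Q}{h_Q},\qquad T=T_\emptyset .$$
We regard $T_S$ as an operator into $L^2(\mu)$. Let $\mathscr D_m$ be the closure of $C_c^\infty(\Omega)$ for the norm $(D^c(f)+\|f\|_{L^2(m)}^2)^{1/2}$. The following comparison does not involve $\rho$. Its proof is delayed to \S\ref{s5}.

\begin{proposition}\label{comp}
\begin{itemize}
\item[(1)] Let $f\in C_c^\infty(\Omega)$ satisfy $\int_If\,dx=0$ for all $I\in S$. Then there is $\beta\ge0$ with $\|\beta\|^2\le CD^c(f)$ and $|f|\le T_S\beta$ a.e.\ on $\Omega$.
\item[(2)] There is a linear map $U$ from finitely supported families into $\mathscr D_m$ such that $D^c(U\beta)\le C\|\beta\|^2$, and $T\beta\le U\beta$ a.e.\ on $\Omega$ whenever $\beta\ge0$.
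\end{itemize}
\end{proposition}

(a) We first show that
\begin{equation}\label{carl}
\delta(S)\le\|T_S\|^2\le4\delta(S).
\end{equation}
By duality, $\|T_S\|^2$ is the best constant $B$ in
$$\sum_Q\frac1{b_Qh_Q^2}\Big(\int_{Q_S}g\,d\tmu\Big)^2\le B\int g^2d\tmu .$$
Taking $g=\one_{R_S}$ gives the first inequality. For the second one, recall the dyadic Carleson embedding theorem \cite{ntv}. If $\nu$ is a measure, $\alpha_Q\ge0$, and $\sum_{Q\subset R}\alpha_Q\nu(Q)^2\le\delta\,\nu(R)$ for all $R$, then $\sum_Q\alpha_Q(\int_Qg\,d\nu)^2\le4\delta\int g^2d\nu$. Split $\R^d$ into classes according to the smallest cube of $S$ containing the point, with one more class for the points in no cube of $S$. Each nonempty $Q_S$ is the intersection of $Q$ with one class. Applying the theorem to the restriction of $\tmu$ to each class gives \eqref{carl}.

(b) Let $\#S\le n$. Every $(n+1)$-dimensional subspace of $C_c^\infty(\Omega)$ contains some $f\ne0$ with $\int_If\,dx=0$ for all $I\in S$. By Proposition \ref{comp}\,(1) and \eqref{carl}, $\int f^2d\mu\le C\delta(S)D^c(f)$. The min-max principle now gives the first inequality in \eqref{master}.

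(c) For the second inequality we may assume $\lambda_0>0$. Give the form domain the norm $(D^c)^{1/2}$. Its embedding $J$ into $L^2(\mu)$ has approximation numbers $\lambda_j^{-1/2}$, $j\ge0$. The form domain contains $\mathscr D_m$, because a $D^c$-Cauchy sequence in $C_c^\infty(\Omega)$ is Cauchy in $L^2(\mu)$. So $U$ extends to a bounded operator into the form domain. Hence $T$ is bounded, and $\tmu$ is finite on cubes. Put
$$\sigma=\frac1{n+1}\sum_{j=0}^n\lambda_j^{-1/2}\ge\lambda_n^{-1/2}.$$

There is a finite family $\cA$ of cubes such that $\|T\beta\|\le2\|U\|\sigma\|\beta\|$ for all $\beta$ vanishing on $\cA$. Otherwise there would be finitely supported unit vectors $\beta^N\ge0$, tending weakly to $0$, with $\|JU\beta^N\|\ge\|T\beta^N\|>2\|U\|\sigma$. This is impossible, since $U\beta^N\to0$ weakly and $J$ is within $\lambda_n^{-1/2}$ of the operators of finite rank. Applying the adjoint to $h\one_{R_S}$, we get for all $R$ and $S$
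\begin{equation}\label{outside}
\sum_{Q\subset R,\ Q\notin\cA}\frac{\tmu(Q\cap R_S)^2}{b_Qh_Q^2}\le4\|U\|^2\sigma^2\,\tmu(R_S).
\end{equation}

We now construct $S\subset\cA$. Start with $S=\emptyset$ and go through $\cA$ in order of increasing size. Add the cube $R$ to $S$ if, for the current $S$,
\begin{equation}\label{stop}
\sum_{Q\subset R,\ Q\in\cA}\frac{\tmu(Q\cap R_S)^2}{b_Qh_Q^2}>\|U\|^2\sigma^2\,\tmu(R_S).
\end{equation}
Let $R_1,R_2,\ldots$ be the chosen cubes, and let $E_i$ be the set $(R_i)_S$ just before $R_i$ is added. The sets $E_i$ are disjoint, so the functions $g_i=h\one_{E_i}/\tmu(E_i)^{1/2}$ are orthonormal in $L^2(\mu)$. Let $\beta^i$ be the unit vector proportional to $\tmu(Q\cap E_i)/(b_Qh_Q)$ for $Q\in\cA$, $Q\subset R_i$, and zero elsewhere. The $\beta^i$ have disjoint supports. By \eqref{stop},
$$\langle JU\beta^i,g_i\rangle\ge\langle T\beta^i,g_i\rangle>\|U\|\sigma .$$
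On the other hand, by Ky Fan's inequality, the sum of any $n+1$ of the numbers $\langle JU\beta^i,g_i\rangle$ is at most $(n+1)\|U\|\sigma$. Therefore $\#S\le n$.

For the final $S$, inequality \eqref{stop} fails for every cube $R$. This is clear for $R\in\cA$, since $R_S=\emptyset$ when $R$ is chosen. For $R\notin\cA$ it follows by summing over the maximal cubes of $\cA$ inside $R$. Together with \eqref{outside}, we obtain $\delta(S)\le5\|U\|^2\sigma^2$. This proves \eqref{master}.

(d) Part (1) is the case $n=0$ of \eqref{master}. The last assertion of part (3) follows from Hardy's inequality in $\ell^{2p}$.

To prove part (2), fix $S$. For large $n$ we have $Q_{S_n}\subset Q_S$ for every $Q$, and so $\|T_{S_n}\|\le\|T_S\|$. By \eqref{carl},
$$\lim_n\delta_n\le\liminf_n\delta(S_n)\le\limsup_n\delta(S_n)\le4\lim_n\delta_n .$$
If $\lambda_0>0$, let $n\to\infty$ in \eqref{master}. If $\lambda_0=0$, then $0\in\ess$ because $0$ is not an eigenvalue. In that case $\lambda_n=0$ and $\delta_n=\infty$ for all $n$. \qed

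\section{The algorithm for $(h_Q)$}\label{s4}

Write
$$\Gamma_Q^{(n)}=b_Q\big(1-q_Q^{(n)}\big),\qquad\Gamma_Q=b_Q(1-q_Q),\qquad\gamma_Q=1-r_Q .$$
The number $\Gamma_Q$ is the effective conductance of the subtree below $Q$. Since $m$ is doubling, neighbors have comparable $b_Q$, and
\begin{equation}\label{nb}
b_Q\gamma_Q\asymp\sum_{Q'\sim Q}\Gamma_{Q'} .
\end{equation}

\begin{lemma}\label{var}
\begin{itemize}
\item[(1)] Let $Q\in\cQ_k$ and $n\ge k$. With $\infty\cdot0=0$,
$$\Gamma_Q^{(n)}=\min_{\beta\ge0}\bigg\{\|\beta\|^2+\sum_{I\in\cQ_n,\ I\subset Q}b_Iv_I\Big(1-\sum_{I\subset R\subset Q}\beta_R\Big)_+^2\bigg\}.$$
\item[(2)] $q_Q^{(n)}$ increases in $n$, and its limit lies in $[1/4,1]$.
\item[(3)] $h>0$ a.e.\ on $\Omega$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{cf}, $\Gamma_Q^{(n)}=b_QY/(b_Q+Y)$. Here $Y=b_Qv_Q$ if $n=k$, and $Y=\sum_{\hat I=Q}\Gamma_I^{(n)}$ if $n>k$. This is the minimum of $b_Qs^2+Y(1-s)_+^2$ over $s\ge0$. Part (1) follows by induction and homogeneity.

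For $Q\in\cQ_n$ we have $\sum_{\hat I=Q}\Gamma_I^{(n+1)}\le\sum_{\hat I=Q}b_Iv_I\le b_Qv_Q$. Thus $\Gamma_Q^{(n+1)}\le\Gamma_Q^{(n)}$, and the recursion carries this inequality to larger cubes. Since $\sum_{\hat I=Q}u_I=4$, the number $q_Q^{(n)}$ is at least the $(n-k)$th iterate of $q\mapsto1/(5-4q)$ at $0$. These iterates tend to $1/4$. This proves (2).

In particular $1-q_Q\le v_Q$. By Lebesgue's theorem for the measure $m$, it follows that $\gamma_{Q_k(x)}=O(4^{-k})$ for a.e.\ $x\in\Omega$. Since $r_Q\ge1/4$, we get (3).
\end{proof}

The next lemma is the square summability of the errors on the tree.

\begin{lemma}\label{treehardy}
For finitely supported $\beta$, let $\Phi_Q=h_Q\sum_{R\supset Q}\beta_R/h_R$. Then
$$\sum_Qb_Q\gamma_Q^2\Phi_Q^2\le C\|\beta\|^2 .$$
\end{lemma}

\begin{proof}
The recursion gives $\Gamma_Q=q_Q\sum_{\hat I=Q}\Gamma_I$. Hence
$\Gamma_Q=b_Q(1-q_Q)^2+q_Q^2\sum_{\hat I=Q}\Gamma_I$. By iteration,
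\begin{equation}\label{tel}
\sum_{Q'\subset R'}b_{Q'}(1-q_{Q'})^2\prod_{Q'\subsetneq I\subset R'}q_I^2\le\Gamma_{R'} .
\end{equation}
Fix $R$. For $Q\subset R$, choose $Q'\sim Q$ with $q_{Q'}=r_Q$. Ancestors of neighbors are neighbors. So $Q'$ lies in some $R'\sim R$, and
$$\frac{h_Q}{h_R}\le4\prod_{Q\subsetneq I\subset R}r_I\le4\prod_{Q'\subsetneq I\subset R'}q_I .$$
Each $Q'$ is chosen at most $3^d$ times. By \eqref{tel} and \eqref{nb},
$$\sum_{Q\subset R}b_Q\gamma_Q^2h_Q^2\le Cb_R\gamma_Rh_R^2 .$$
We may assume $\beta\ge0$. Then $(\Phi_Q/h_Q)^2\le2\sum_{R\supset Q}\beta_R\Phi_R/h_R^2$. Therefore
$$\sum_Qb_Q\gamma_Q^2\Phi_Q^2\le C\sum_Rb_R\beta_R\gamma_R\Phi_R .$$
The right-hand side is finite, and the Cauchy--Schwarz inequality completes the proof.
\end{proof}

\section{Proof of Proposition \ref{comp}}\label{s5}

In this section norms and inner products of functions are those of $L^2(m)$. Functions on $\Omega$ are extended by zero. Put $t_k=4^{-k}$ and $D_k(g)=D(g)+4^k\|g\|^2$.

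We begin with the known facts that we use. The measure $m$ is doubling and satisfies the scale-invariant Poincar\'e inequality \cite{fks}. By \cite{sturm}, the closure of $(D,C_c^\infty(\R^d))$ in $L^2(m)$, with domain $\mathscr D(D)$, defines a conservative diffusion $(X_t)$. Its nonnegative harmonic functions satisfy the scale-invariant Harnack inequality. Its semigroup $P_t=e^{-tH_0}$ has a continuous kernel with
$$\frac{e^{-C|x-y|^2/t}}{C\,m(B(x,\sqrt t))}\le p_t(x,y)\le\frac{C\,e^{-|x-y|^2/(Ct)}}{m(B(x,\sqrt t))}.$$
Let $H$ be the operator of $(D^c,\mathscr D_m)$ in $L^2(\Omega,m)$, and set
$$G_k^0=(1+t_kH_0)^{-1},\qquad G_k=(1+t_kH)^{-1}.$$
The Gaussian bounds have the following standard consequences. There are constants $a,c_0>0$ such that, for $Q\in\cQ_k$ and $g\ge0$,
\begin{gather}
\sup_{3Q}P_{t_k}g\le C\inf_{3Q}P_{at_k}g,\label{harn}\\
G_k^0\one_Q\text{ is continuous, and }G_k^0\one_Q\ge c_0\text{ on }\overline Q,\label{low}\\
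\mathbb P_y\Big(\sup_{s\le t}|X_s-y|\ge\ell\Big)\le Ce^{-\ell^2/(Ct)}.\label{exit}
\end{gather}

By \cite[\S4.4 and \S6.1]{fot}, $\mathscr D_m$ consists of those $g\in\mathscr D(D)$ which vanish quasi-everywhere outside $\Omega$ and satisfy $\int Vg^2dx<\infty$. Moreover $e^{-tH}g(x)=\E_x[M_tg(X_t)]$ for a.e.\ $x$, where
$$M_t=\one\{X_s\in\Omega\text{ for all }s\le t\}\exp\Big(-\int_0^t\frac Vw(X_s)\,ds\Big).$$
In particular, $G_k^0-G_k$ preserves positivity. Completing the square, we have for $\psi\in L^2(m)$
\begin{equation}\label{square}
4^k\langle(G_k^0-G_k)\psi,\psi\rangle=\inf_g\Big\{D_k(G_k^0\psi-g)+\int Vg^2dx\Big\},
\end{equation}
where $g$ runs over $\mathscr D_m$ or, equivalently, over $C_c^\infty(\Omega)$.

We also need two consequences of the spectral theorem. First, since $\sum_k4^k\min(1,t_k\lambda)^2\lesssim\lambda$, for each fixed $s>0$ we have
\begin{equation}\label{lp1}
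\sum_k4^k\big(\|g-P_{st_k}g\|^2+\|g-G_k^0g\|^2\big)\le C_sD(g),\quad
\sum_k4^k\|g-G_kg\|^2\le CD^c(g).
\end{equation}
Second, since $\sum_jt_j\lambda(1+t_j\lambda)^{-2}\le C$, duality gives
\begin{equation}\label{lp2}
D^c\Big(\sum_{j\ge k}G_jg_j\Big)+D_k\Big(\sum_{j\ge k}G_j^0g_j\Big)\le C\sum_{j\ge k}4^j\|g_j\|^2 .
\end{equation}
When the right-hand side is finite, the first series converges in $\mathscr D_m$.

For $Q\in\cQ_k$ define $F_Q(g)=\sup_Q|P_{t_k}g|$. By \eqref{harn}, $\sum_{Q\in\cQ_k}b_QF_Q(g)^2\lesssim4^k\|g\|^2$. Also $F_Q(g)-F_{\hat Q}(g)\le F_Q(g-P_{3t_k}g)$. Hence \eqref{lp1} yields
\begin{equation}\label{incr}
\sum_Qb_Q\big(F_Q(g)-F_{\hat Q}(g)\big)_+^2\le CD(g).
\end{equation}

The next lemma connects the continued fraction with the operator.

\begin{lemma}\label{link}
Let $Q\in\cQ_k$.
\begin{itemize}
\item[(1)] $\Gamma_Q\le C4^k\langle(G_k^0-G_k)\one_Q,\one_Q\rangle$.
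\item[(2)] For each $n\ge k$ there is a continuous $p\ge0$ in $\mathscr D(D)$ with $p\ge1$ on $Q\setminus\Omega$ and
$$D_k(p)+\int_QV(1-p)_+^2dx\le C\Gamma_Q^{(n)} .$$
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $g\in C_c^\infty(\Omega)$ and $\varphi=G_k^0\one_Q-g$. Define $\beta_Q=(2/c_0)F_Q(\varphi)$, and $\beta_R=(2/c_0)(F_R(\varphi)-F_{\hat R}(\varphi))_+$ for $R\subsetneq Q$. By \eqref{incr}, $\|\beta\|^2\lesssim D_k(\varphi)$.

The function $\varphi$ is bounded and continuous, so $P_t\varphi\to\varphi$ uniformly on $\overline Q$ as $t\to0$. Take $n$ large, $I\in\cQ_n$ with $I\subset Q$, and $y\in\overline I$. By \eqref{low}, $F_I(\varphi)\ge c_0/2-|g(y)|$. Thus
$$\Big(1-\sum_{I\subset R\subset Q}\beta_R\Big)_+\le\frac2{c_0}\inf_{\overline I}|g| .$$
The right-hand side is zero if $\overline I\not\subset\Omega$. By Lemma \ref{var}, $\Gamma_Q\le\Gamma_Q^{(n)}\lesssim D_k(\varphi)+\int Vg^2dx$. Now (1) follows from \eqref{square}.

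(b) Take the minimizer $\beta$ in Lemma \ref{var}\,(1), and set
$$p=c_0^{-1}\sum_{j=k}^nG_j^0\Big(\sum_{R\in\cQ_j,\ R\subset Q}\beta_R\one_R\Big).$$
By \eqref{lp2}, $D_k(p)\lesssim\|\beta\|^2$. By \eqref{low}, $p\ge\sum_{I\subset R\subset Q}\beta_R$ on each $I\in\cQ_n$ inside $Q$. This sum is at least $1$ if $v_I=\infty$. Part (2) follows.
\end{proof}

Here is the counterpart of Lemma \ref{treehardy} for the operator.

\begin{lemma}\label{hardy}
For $f\in C_c^\infty(\Omega)$, we have $\sum_Qb_Q\gamma_Q^2F_Q(|f|)^2\le CD^c(f)$.
\end{lemma}

\begin{proof}
Let $g=|f|$, $Q\in\cQ_k$ and $Q'\sim Q$. By \eqref{harn}, $P_{at_k}g\gtrsim F_Q(g)\one_{Q'}$. Put $e_k=(G_k^0-G_k)P_{at_k}g$. Positivity and Lemma \ref{link}\,(1) give
$$\int_{Q'}e_k\,dm\gtrsim F_Q(g)\,t_k\Gamma_{Q'}=F_Q(g)(1-q_{Q'})\,m(Q').$$
Choose $Q'$ with $q_{Q'}=r_Q$. Then $b_Q\gamma_Q^2F_Q(g)^2\lesssim4^k\int_{3Q}e_k^2\,dm$. Finally,
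$$\|e_k\|\le2\|P_{at_k}g-g\|+\|G_k^0g-g\|+\|G_kg-g\| .$$
Summing over $Q$ and $k$, and using \eqref{lp1}, we obtain the assertion.
\end{proof}

\begin{proof}[Proof of Proposition \ref{comp}\,(1)]
Write $F_Q=F_Q(|f|)$ and define
$$\beta_Q=(F_Q-F_{\hat Q})_++\gamma_QF_Q+F_{\hat Q}\one\{\hat Q\in S\}.$$
Since $F_Q-r_QF_{\hat Q}=r_Q(F_Q-F_{\hat Q})+\gamma_QF_Q$, we have
$$\frac{F_Q}{h_Q}\le\frac{\beta_Q}{h_Q}+\frac{F_{\hat Q}}{h_{\hat Q}}\,\one\{\hat Q\notin S\}.$$
Fix $x\in\Omega$ with $h(x)>0$. Iterate this inequality from a small cube $Q_k(x)$. The iteration stops just below the smallest cube of $S$ containing $x$. If there is no such cube, the remainder tends to zero, because $F_R\lesssim m(R)^{-1}\int|f|\,dm$ and $h_R$ does not decrease as $R$ grows. In both cases, the cubes $R$ that contribute satisfy $x\in R_S$. As $k\to\infty$, $F_{Q_k(x)}\to|f(x)|$. Hence $|f(x)|\le T_S\beta(x)$.

By \eqref{incr} and Lemma \ref{hardy}, it remains to show that $\sum_{I\in S}b_IF_I^2\lesssim D(f)$. For $I\in\cQ_k$, \eqref{harn} gives
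$$b_IF_I^2\lesssim4^k\int_I\big(P_{at_k}|f|-|f|\big)^2dm+4^k\int_If^2dm .$$
The first terms add up to at most $CD(f)$, by \eqref{lp1}. The second terms add up to at most $\frac43\int(f/\ell)^2dm$. Here $\ell(x)$ is the side of the smallest $I\in S$ containing $x$, and $\ell(x)=\infty$ if there is none. Since $f$ has mean zero on that cube, $|f|/\ell$ is bounded by $C$ times the Hardy--Littlewood maximal function of $|\nabla f|$. The maximal operator is bounded on $L^2(m)$ because $w\in A_2$. This completes the proof.
\end{proof}

For part (2), we follow the diffusion outwards through the scales. For $x\in\Omega$, let $B_k=B(x,2^{-k-1})$, let $\sigma_k$ be the exit time from $B_k$, and put $s_k(x)=\E_xM_{\sigma_k}$. Note that $\overline B_k\subset3Q_k(x)$ and that $s_k$ increases in $k$. Its limit is $\E_xM_{0+}=\lim_{t\to0}e^{-tH}1(x)$, which equals $1$ for a.e.\ $x\in\Omega$.

\begin{lemma}\label{surv}
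For a.e.\ $x\in\Omega$ and all $k$, with $Q=Q_k(x)$,
\begin{itemize}
\item[(1)] $s_{k+1}(x)-s_k(x)\le C\gamma_Q\,s_{k+2}(x)$;
\item[(2)] $s_k(x)\le C\,G_k\one_{3Q}(x)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $e(y)=1-\E_yM_{\sigma_k}$ on $B_k$, and $\bar e(y)=\E_y\,e(X_{\sigma_{k+1}})$ on $B_{k+1}$. By the strong Markov property, $\bar e\le e$ and
$$s_{k+1}(x)-s_k(x)=\E_x\big[M_{\sigma_{k+1}}e(X_{\sigma_{k+1}})\big]\le\E_x\big[M_{\sigma_{k+2}}\bar e(X_{\sigma_{k+2}})\big].$$
The function $\bar e$ is harmonic for $X$. By the Harnack inequality, $\bar e\lesssim m(Q)^{-1}\int_{B_k}e\,dm$ on $\overline B_{k+2}$. So (1) will follow from
\begin{equation}\label{goal}
\int_{B_k}e\,dm\lesssim\gamma_Q\,m(Q).
\end{equation}

(b) Keep only the killing inside $\overline B_k$. That is, let $V'=V\one_{\overline B_k}$ and $\Omega'=\R^d\setminus(\overline B_k\setminus\Omega)$, and define $M'$ and $G_k'$ accordingly. Let $\theta$ be an independent exponential time of mean $t_k$, and $e'(y)=1-\E_yM'_\theta$. Then $e'=(G_k^0-G_k')1$ a.e. Since $M=M'$ up to time $\sigma_k$,
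$$e(y)\le e'(y)+\E_y\big[e(X_\theta);\,\theta<\sigma_k\big],\qquad y\in B_k .$$
By symmetry of the diffusion killed at $\sigma_k$, the integral of the last term over $B_k$ equals $\int_{B_k}e(y)\mathbb P_y(\theta<\sigma_k)\,m(dy)$. By the lower Gaussian bound, $\mathbb P_y(\theta<\sigma_k)\le1-1/C$. Therefore $\int_{B_k}e\,dm\lesssim\int e'dm$.

Let $p$ be the sum of the functions given by Lemma \ref{link}\,(2) for the neighbors of $Q$. Let $\psi$ be the indicator of a ball and $\varphi=G_k^0\psi\le1$. Then $g=(\varphi-p)_+$ vanishes outside $\Omega'$ and $g\le(1-p)_+$. So $g$ is admissible in \eqref{square} for $(\Omega',V')$, and $\varphi-g=\varphi\wedge p$. We have $D_k(\varphi\vee p)\ge D_k(\varphi)$, because $D_k(\varphi,(p-\varphi)_+)=4^k\langle\psi,(p-\varphi)_+\rangle\ge0$. By locality, it follows that $D_k(\varphi\wedge p)\le D_k(p)$. Hence
$$4^k\langle(G_k^0-G_k')\psi,\psi\rangle\le D_k(p)+\int_{3Q}V(1-p)_+^2dx\lesssim\sum_{Q'\sim Q}\Gamma_{Q'}^{(n)} .$$
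Let $\psi\uparrow1$ and $n\to\infty$. By \eqref{nb}, $\int e'dm\lesssim t_kb_Q\gamma_Q=\gamma_Qm(Q)$. This proves \eqref{goal}.

(c) To prove (2), let $\alpha(t)=\E_x[M_t;\,t<\sigma_k]$. This function is nonincreasing. Hence, for $i\ge0$,
$$\alpha(t_{k+i})\le4^{k+i}\int_0^{t_k}\alpha(t)\,dt\lesssim4^i\,G_k\one_{3Q}(x).$$
Put $\ell_i=2^{-k-3}(3/4)^i$, so that $\sum_{i\ge0}\ell_i$ is the radius of $B_k$. Suppose that $\sigma_k\le t_k$. Then there is $i\ge0$ such that $t_{k+i+1}<\sigma_k$ and, during $[t_{k+i+1},t_{k+i}]$, the path moves at least $\ell_i$ away from $X_{t_{k+i+1}}$. On that event $M_{\sigma_k}\le M_{t_{k+i+1}}$. By the Markov property and \eqref{exit},
$$s_k(x)\le\alpha(t_k)+C\sum_{i\ge0}\alpha(t_{k+i+1})\,e^{-(9/4)^i/C}\lesssim G_k\one_{3Q}(x).\qedhere$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{comp}\,(2)]
With $\Phi_Q$ as in Lemma \ref{treehardy} and a constant $C_1$ to be chosen, set
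$$U\beta=C_1\sum_kG_k\Big(\sum_{Q\in\cQ_k}(\beta_Q+\gamma_Q\Phi_Q)\one_{3Q}\Big).$$
The terms vanish for $k$ sufficiently negative. The map $U$ is linear. By \eqref{lp2} and Lemma \ref{treehardy}, $U\beta\in\mathscr D_m$ and $D^c(U\beta)\lesssim\|\beta\|^2$.

Now let $\beta\ge0$. Fix $x$, and write $\beta_k,\gamma_k,\Phi_k$ for the values at $Q_k(x)$. Then $\Phi_k\le\Phi_{k-1}+\beta_k$. By Lemma \ref{surv}\,(1),
\begin{align*}
\Phi_ns_n&=\sum_{k\le n}(\Phi_ks_k-\Phi_{k-1}s_{k-1})
\le\sum_{k\le n}\big[\beta_ks_k+\Phi_{k-1}(s_k-s_{k-1})\big]\\
&\lesssim\sum_k(\beta_k+\gamma_k\Phi_k)\,s_{k+2}.
\end{align*}
By Lemma \ref{surv}\,(2) and $G_{k+2}\le16G_k$, we have $s_{k+2}(x)\lesssim G_k\one_{3Q_k(x)}(x)$. As $n\to\infty$, $\Phi_n\to T\beta(x)$ and $s_n(x)\to1$. So $T\beta\le U\beta$ a.e.\ if $C_1$ is large enough.
\end{proof}

\section{Proofs of Corollary \ref{gelfand} and Examples \ref{ex1}--\ref{ex2}}\label{s6}

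\begin{proof}[Proof of Corollary \ref{gelfand}]
The recursion says that $q_Q=1/(5-4\bar q)$, where $\bar q$ is the $m$-average of $q_I$ over the children of $Q$.

(a) Suppose that $q_Q\to1/4$ for unit cubes. Since $q_I\ge1/4$ and $m$ is doubling, the same limit holds in each $\cQ_k$, $k\ge0$. So, for fixed $k$, we have $\gamma_Q\ge1/2$ for all $Q\in\cQ_k$ outside a bounded union $K$ of such cubes. By \eqref{lp1} and Lemma \ref{hardy},
$$\int_{K^c}f^2dm\le2\big\||f|-P_{t_k}|f|\big\|^2+8t_k\sum_Qb_Q\gamma_Q^2F_Q(|f|)^2\lesssim t_kD^c(f).$$
By the Poincar\'e inequality, $\int_Kf^2dm\lesssim t_kD(f)$ if $f$ has $m$-mean zero on the finitely many cubes of $\cQ_k$ in $K$. Hence $\inf\ess\gtrsim4^k$ for every $k$.

(b) Suppose that the spectrum is discrete. Let $Q\in\cQ_k$ and $1-q_Q<\varepsilon$. Take $p$ from Lemma \ref{link}\,(2) with $n$ large, so that $\|p\|^2\lesssim\varepsilon\,m(Q)$. Let $0\le\chi\le1$ be a smooth function supported in $Q$, equal to $1$ on the concentric cube of half the side, with $|\nabla\chi|\lesssim2^k$. Then $g=(\chi-p)_+$ belongs to $\mathscr D_m$ and $D^c(g)\lesssim b_Q$. If $\varepsilon$ is a small constant independent of $k$, also $\|g\|^2\gtrsim m(Q)$. These functions have disjoint supports and Rayleigh quotients $\lesssim4^k$. So there are only finitely many such cubes in each $\cQ_k$.

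By the recursion, $\liminf(1-q_Q)$ over unit cubes is at least the $k$th iterate of $y\mapsto4y/(1+4y)$ at $\varepsilon$. These iterates tend to $3/4$.
\end{proof}

\begin{proof}[Proof of Example \ref{ex1}]
Let $\ell$ run over the dyadic lengths. The recursion gives $q=1/4$ for cubes in $(-\infty,0)$, $q=1/2$ for $[0,\ell)$, and $q=1$ for all the others. So $r=1/4$ for $[0,\ell)$, $r=1/2$ for $[\ell,2\ell)$, and $r=1$ for the other cubes in $(0,\infty)$. Thus $h_{[0,\ell)}=\ell^2$, and $h_Q=2\ell^2$ for $Q\subset[\ell,2\ell)$.

Let $B=\sup_\ell\ell\,\mu[\ell,2\ell)\asymp\sup_xx\,\mu(x,\infty)$. For $Q\subset[\ell,2\ell)$, the term in \eqref{delta} is $|Q|\mu(Q)\tmu(Q)$. Hence $\delta(\emptyset)\ge B$, and these terms contribute at most $2B\tmu(R)$ to the sum. If $R=[0,L)$, the remaining terms are bounded by the discrete Hardy inequality:
$$\sum_{\ell\le L}\ell^{-3}\tmu[0,\ell)^2\lesssim\sum_{\ell\le L}\ell^{-3}\tmu[\ell/2,\ell)^2\lesssim B\,\tmu(R).\qedhere$$
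\end{proof}

\begin{proof}[Proof of Example \ref{ex2}]
Put $y=1/(1-q)$ and drop the index $Q$. If all children have the same value $y'$, the parent has $y-4/3=(y'-4/3)/4$. If only one child carries the potential, the parent has $y=1+2^{d-2}y'$. So $y=4/3+1/(a\varepsilon^2)$ on a cube of side $\varepsilon$ where $V=a$. At side $\ell$ we get $y-4/3\asymp(\ell/\varepsilon)^{d-2}(1+1/(a\varepsilon^2))$. At side $1$, this is multiplied by $\ell^2$. Since $q=1/4$ means $y=4/3$, Corollary \ref{gelfand} applies.
\end{proof}

\section{Birth--death processes on the lattice}\label{s7}

On $\Z^d$, or on a finite box, consider conductances $a_{xy}>0$ on the edges, killing weights $\kappa_x\ge0$ and masses $\mu_x>0$. The form is
$$D^c(g)=\sum_{\{x,y\}}a_{xy}(g_x-g_y)^2+\sum_x\kappa_xg_x^2,$$
with the minimal domain in $L^2(\mu)$. The process jumps from $x$ to $y$ at rate $a_{xy}/\mu_x$ and is killed at rate $\kappa_x/\mu_x$.

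\begin{corollary}\label{lattice}
On $\Z^d$, let $\Lambda^{-1}\le a_{xy}\le\Lambda$. Define $\delta(S)$ from $\Omega=\R^d$, $w=1$, and $V=\kappa_x$, $\rho=\mu_x$ on $Q_x=x+[0,1)^d$. Then parts (1) and (2) of Theorem \ref{main} hold for the lattice operator.
\end{corollary}

\begin{proof}
We compare with the continuous operator having $A=I$. Given $f\in C_c^\infty(\R^d)$, let $g_x=\|f\|_{L^2(Q_x)}$. This preserves the norm and the killing term. Also $|g_x-g_y|\le\|f-f(\cdot+y-x)\|_{L^2(Q_x)}$, so the energy increases by at most a constant factor.

Conversely, given a finitely supported $g\ge0$, let
$$f(z)=\int_0^\infty\min\Big\{1,\,4\operatorname{dist}\Big(z,\bigcup_{g_x\le s}Q_x\Big)\Big\}\,ds .$$
On $Q_x$ we have $0\le f\le g_x$, with $f=g_x$ on the concentric cube of half the side. Moreover, $|\nabla f|\le4\max_{Q_y\sim Q_x}|g_x-g_y|$ there.

So the two values of $\lambda_0$ are comparable. The same holds for functions supported outside a large box. By Persson's formula, the two values of $\inf\ess$ are comparable as well. Finally, $0$ is an eigenvalue of one operator iff it is an eigenvalue of the other. This happens exactly when $\kappa=0$, $\mu$ is finite and $d\le2$.
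\end{proof}

We now let the conductances be arbitrary. Consider a finite network with $\kappa\not\equiv0$, and let $G$ be its Green matrix. Put $G_\mu f=G(\mu f)$, so that $1/\lambda_0(\mu)$ is the norm of $G_\mu$ in $L^2(\mu)$. For a family $\cF$ of nonzero functions, the \emph{test of order $k$} is
$$\tau_{k,\cF}(\mu)=\max_{f\in\cF}\bigg(\frac{\|G_\mu^kf\|_{L^2(\mu)}}{\|f\|_{L^2(\mu)}}\bigg)^{1/k}\le\frac1{\lambda_0(\mu)} .$$
The test of order one dominates the Kerman--Sawyer quotients $\langle G_\mu f,f\rangle_\mu/\|f\|_\mu^2$. These in turn dominate the quotients $\|f\|_\mu^2/D^c(f)$, which lead to the criteria of Muckenhoupt type. In those criteria the functions $f$ are indicators, or are built from harmonic functions. They depend on the network, but not on $\mu$.

\begin{theorem}\label{no}
Let $k\ge1$ and $K>1$. There exist $\varepsilon>0$ and, for arbitrarily large $n$, a nearest-neighbor network on $\{1,\ldots,n\}^2\times\{1,2\}\subset\Z^3$ with the following property. For every family $\cF$ of at most $\exp(n^\varepsilon)$ functions, there is $\mu>0$ such that
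$$\tau_{k,\cF}(\mu)\le\frac1{K\lambda_0(\mu)} .$$
\end{theorem}

\begin{proof}
(a) We first work on $E=\{1,\ldots,N\}^s$, with the uniform probability $\pi$ and the norm $\|\cdot\|$ of $L^2(\pi)$. Let $\pi_i$ denote averaging over the $i$th coordinate, and take
$$D^c(g)=\|g\|^2+\sum_{i=1}^s\|g-\pi_ig\|^2 .$$
Its Green operator $G$ on $L^2(\pi)$ is a positivity preserving contraction. Put $\eta=s^{-1/2}$ and $j=4k\log s$. We fix $s$ large and then take $N\ge s^2$ large. Let $\#\cF\le\exp(N^{1/3})$. We may assume that each $f\in\cF$ is nonnegative.

Let $\varphi$ be one of the functions $G^lf$, where $f\in\cF$ and $0\le l<k$. Let $\nu=\varphi^2\pi/\|\varphi\|^2$. Define
$$Z_i=\{z:\nu(x_i=z)\ge N^{-1/2}\},\qquad Z=\{x:x_i\in Z_i\text{ for at least $s/2$ indices }i\}.$$
Since $\#Z_i\le N^{1/2}$, every $g$ satisfies
$$\|\one\{x_i\in Z_i\}\,g\|^2\le2\|g-\pi_ig\|^2+2N^{-1/2}\|g\|^2 .$$
Summing over $i$ gives $\|\one_Zg\|^2\le4\eta^2D^c(g)$. This means $\|\one_ZG^{1/2}\|\le2\eta$, and hence
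\begin{equation}\label{heavy}
\|G\one_Z\|\le2\eta .
\end{equation}

(b) Choose $Y=Y_1\times\cdots\times Y_s$ at random, putting each $z$ into each $Y_i$ independently with probability $1-j/s$. Then
$$\nu(Y\setminus Z)\le\xi:=\sum_{x\notin Z}\nu(x)\prod_{i:\,x_i\notin Z_i}\one\{x_i\in Y_i\},\qquad
\E\xi\le(1-j/s)^{s/2}\le\eta^{4k}.$$
The variable $\xi$ depends only on the indicators $\one\{z\in Y_i\}$ with $z\notin Z_i$. Changing one of them changes $\xi$ by at most $\nu(x_i=z)$. The squares of these numbers add up to at most $sN^{-1/2}$. By the bounded differences inequality \cite{mcd},
$$\mathbb P(\xi>2\eta^{4k})\le\exp\big(-2\eta^{8k}N^{1/2}/s\big).$$
There are at most $k\exp(N^{1/3})$ functions $\varphi$. So, for large $N$, we can fix $Y$ such that $\#Y_i\ge(1-2j/s)N$ for all $i$ and
\begin{equation}\label{light}
\|\one_{Y\setminus Z}\,\varphi\|\le\sqrt2\,\eta^{2k}\|\varphi\|\qquad\text{for every $\varphi$, with its own $Z$.}
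\end{equation}

(c) Take $\mu=W\pi$, where $W=1$ on $Y$ and $W=\eta$ elsewhere. Then
$$\lambda_0(\mu)\le\frac{D^c(\one_Y)}{\pi(Y)}=1+\sum_i\Big(1-\frac{\#Y_i}N\Big)\le1+8k\log s .$$
For $f\in\cF$, let $f_l=G_\mu^lf=(GW)^lf$. Then $0\le f_l\le G^lf$. With $Z$ corresponding to $\varphi=G^lf$,
$$Wf_l\le\eta f_l+\one_Zf_l+\one_{Y\setminus Z}G^lf .$$
By \eqref{heavy} and \eqref{light}, $\|f_{l+1}\|\le3\eta\|f_l\|+\sqrt2\,\eta^{2k}\|f\|$ for $l<k$. By induction, $\|f_k\|\le(5\eta)^k\|f\|$. Since $\eta\le W\le1$, we obtain $\tau_{k,\cF}(\mu)\le5\eta^{1/2}=5s^{-1/4}$. Thus $\lambda_0\tau_{k,\cF}\le1/(2K)$ once $s$ is large.

(d) It remains to place this network in the box. Number the points of $E$ by $1,\ldots,n$, where $n=N^s$, and let $\varepsilon=1/(3s)$. The connected sets
$$C_i=\{(x,i,1):x\le n\}\cup\{(i,y,2):y\le n\}$$
partition the box. The vertical edge at $(i',i)$ joins $C_i$ to $C_{i'}$. For each edge $\{i,i'\}$ of $E$ with $i<i'$, give this vertical edge the same conductance. Give the edges inside the sets $C_i$ conductance $t$, and all the remaining edges conductance $1/t$. Put the killing weight of $i$ at $o_i=(i,i,1)$. As $t\to\infty$, the Green matrix restricted to $\{o_i\}$ tends to that of $E$. There are only finitely many possible sets $Y$, so $t$ can be fixed independently of $\cF$.

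Given $\cF$, apply (a)--(c) to the nonzero restrictions of its members to $\{o_i\}$. Put the resulting masses at the points $o_i$, and very small masses elsewhere. The matrix $\mu^{1/2}G\mu^{1/2}$ is then as close in norm as we wish to the corresponding matrix on $E$, extended by zero. Hence $\lambda_0\tau_{k,\cF}\le1/K$.
\end{proof}

Take a direct sum of such networks with $K\to\infty$, and scale each $\mu$ so that $\lambda_0=1$. The tests on the blocks tend to zero, but the spectrum is not discrete. The theorem also excludes every formula of the form \eqref{delta}, however the tree and the function $h$ are chosen.

\begin{corollary}
For every $B\ge1$, there is a finite nearest-neighbor network in $\Z^3$ for which the following is impossible. There are a family of sets $Q$, any two nested or disjoint, numbers $\alpha_Q\ge0$ and a function $h>0$, such that for all $\mu>0$,
$$\frac1{B\lambda_0(\mu)}\le\delta(\mu):=\max_R\frac1{\tmu(R)}\sum_{Q\subset R}\alpha_Q\tmu(Q)^2\le\frac B{\lambda_0(\mu)},\qquad\tmu=h^2\mu .$$
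\end{corollary}

\begin{proof}
Take the network of Theorem \ref{no} with $k=1$, $K>4B^2$ and $n$ large. Suppose that such data exist, and let $G'(x,y)=h(x)h(y)\sum_{Q\ni x,y}\alpha_Q$. By the Carleson embedding theorem, $\|G'_\mu\|\le4B\|G_\mu\|$ for all $\mu$.

Given $\nu>0$, take $\mu=\nu/G\nu$. Then $G\nu$ is a positive eigenfunction of $G_\mu$ with eigenvalue $1$, so $\|G_\mu\|=1$. Testing $G'_\mu$ on this function gives $\langle G'\nu,\nu\rangle\le4B\langle G\nu,\nu\rangle$. By continuity, this holds for all $\nu\ge0$.

Now let $\mu$ be arbitrary and take $\nu=h\one_R\,\mu$. We obtain $\delta(\mu)\le4B\tau_{1,\cF}(\mu)$, where $\cF=\{h\one_R\}$ has at most $4n^2$ members. Hence $\lambda_0\tau_{1,\cF}\ge1/(4B^2)$ for all $\mu$, contradicting Theorem \ref{no}.
\end{proof}

These results concern tests chosen independently of $\mu$. They do not conflict with Maz'ya's criterion, which uses all subsets, and they leave open criteria whose test functions depend on $\mu$.

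\end{document}
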